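\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\sc Proof}: }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\noindent{\Large Complex Geodesics and the Geometry of Banach Spaces}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
If a complex Banach space $X$ has the Radon-Nikodym property, then complex
geodesics pass through each point of each bounded convex domain in $X$. Indeed,
every closed Kobayashi ball is the closed convex hull of points joined to its
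centre by geodesics. All pairs of points can be joined, in all such domains, only
when $X$ is reflexive, and $c_0$ contains a bounded convex domain with no complex
geodesic at all. This disproves a conjecture of Dineen and Timoney. For separable
$X$, uniqueness of geodesics for all equivalent strictly convex norms
characterises the analytic Radon-Nikodym property. A bound on the modulus of
complex convexity forces geodesics to be continuous exactly when it satisfies a
Dini condition, and the counterexamples are norms on $\C^2$.
\vspace{8mm}

Dineen and Timoney \cite{DT} gave sufficient conditions for complex geodesics in
a Banach space $X$ to exist, to be unique and to be continuous up to the boundary.
These are, respectively, that $X$ be 1-complemented in $X^{**}$ (for the unit
ball), that the domain be strictly convex and $X$ have the analytic Radon-Nikodym
property, and that the modulus of complex convexity of the ball decay like a
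power. Here we prove an existence theorem of a different kind, and we obtain a
necessary and sufficient condition for each of the three problems.

The existence results of \cite{DTV,DT} rest on weak or weak* compactness. In
section~\ref{exist} we dispense with compactness and treat arbitrary bounded
convex domains in spaces with the Radon-Nikodym property. The key is that a linear
extremal problem for discs at one point of the unit disc is equivalent to such a
problem at any other point.

Section~\ref{nonexist} shows how far existence can go. On every non-reflexive
space, an arbitrarily small change of norm produces two points of the ball which
no geodesic joins. So the constant 1 in \cite[Theorem 2.5]{DT} cannot be
increased. In a separable space containing $c_0$, geodesics can disappear
altogether.

In section~\ref{uniq} we prove a converse to the uniqueness theorem of \cite{DT}.
In section~\ref{cont} we find the exact rate of complex convexity needed for
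continuity. Earlier work on each problem is discussed in the corresponding section.

\section{COMPLEX GEODESICS}

We write $\D$ for the open unit disc, $\rho$ for its Poincar\'e distance, $\T$ for
the unit circle and $m$ for normalised Lebesgue measure on $\T$. Banach spaces are
complex and nonzero, and $B_X$ is the open unit ball of $X$. The space of
continuous maps $\bar\D\to X$ which are holomorphic on $\D$ is denoted by $A(X)$.

Let $D\subset X$ be a bounded convex domain, with Carath\'eodory and Kobayashi
distances $C_D,K_D$ and infinitesimal metrics $c_D,k_D$. Following Vesentini
\cite{Ve}, a holomorphic map $\phi\colon\D\to D$ is a {\em complex geodesic} if it
is an isometry from $\rho$ to $C_D$. It {\em joins} any two distinct points $p,q$
of its range. After reparametrization it is {\em normalized}, meaning that
$\phi(0)=p$ and $\phi(s)=q$ with $s=\tanh C_D(p,q)$. The domain is
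{\em C-connected} if any two distinct points are joined.

We use three known facts. In the first, $\phi$ runs over the holomorphic maps
$\D\to D$ with $\phi(0)=p$.
\begin{description}
\item{(A)} (Lempert \cite{Le} in $\C^n$; \cite{DTV} in general.)
\begin{align*}
C_D(p,q)=K_D(p,q)&=\inf\{\rho(0,t):0\le t<1,\ \phi(t)=q\},\\
c_D(p,v)=k_D(p,v)&=\inf\{1/\lambda:\lambda>0,\ \phi'(0)=\lambda v\}.
\end{align*}
\item{(B)} (See \cite[Proposition 1.2]{DT}.) A holomorphic map
$\phi\colon\D\to D$ is a complex geodesic if and only if it preserves the distance
between one pair of distinct points, and if and only if $c_D(\phi(0),\phi'(0))=1$.
\item{(C)} (\cite[p.~376]{Ve}.) A holomorphic map $\D\to\bar D$ which takes one
value in $D$ takes all its values in $D$.
\end{description}
Note also that if $\psi\in A(X)$ and $\psi(\T)\subset D$, then $\psi(\bar\D)$ is a
compact subset of $D$.

Conjecture 1.5 of \cite{DT} asserts that three properties of a bounded domain are
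equivalent: (a) the first line of (A) holds; (b) the domain is biholomorphic to a
convex one; (c) it is C-connected. The symmetrized bidisc satisfies (a) and (c)
but not (b) \cite{AY,Co}. We shall see that (b)$\Rightarrow$(c) and
(a)$\Rightarrow$(c) also fail. Only the two implications already noted in
\cite{DT} remain.

\section{AN EXISTENCE THEOREM}\label{exist}

The following are known to be C-connected:
\begin{description}
\item{(a)} bounded convex domains in reflexive spaces \cite{DTV};
\item{(b)} $B_X$, when $X$ is 1-complemented in $X^{**}$ \cite[Theorem 2.5]{DT};
\item{(c)} taut bounded convex domains, which occur only in spaces isomorphic to
duals \cite[Propositions 6.3 and 6.5]{DT}.
\end{description}

Our hypothesis will be the Radon-Nikodym property (RNP). We need it only through
a theorem of Phelps \cite{Ph}: in a space with RNP, every closed bounded convex
set is the closed convex hull of its strongly exposed points. Consequently every
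open slice of such a set contains slices of arbitrarily small diameter.

In the next two lemmas $X$ is arbitrary and $0\in D$. For $0<t<1$ put
\[
\mathcal H=\{\psi\in A(X):\psi(0)=0,\ \psi(\T)\subset D\},\qquad
U_t=\{\psi(t):\psi\in\mathcal H\}.
\]

\begin{lemma}\label{balls}
The convex set $U_t$ is the open ball $\{q\in D:K_D(0,q)<\rho(0,t)\}$, and its
closure in $X$ is $\{q\in D:K_D(0,q)\le\rho(0,t)\}$.
\end{lemma}

\pf If $K_D(0,q)<\rho(0,t)$, then (A) gives a disc $\phi$ with $\phi(0)=0$ and
$\phi(t')=q$, where $0\le t'<t$. The map $\phi(t'\zeta/t)$ shows that $q\in U_t$.
Conversely let $q=\psi(t)$ with $\psi\in\mathcal H$. For $t'<t$ near $t$, the map
$\psi(\zeta)+(\zeta/t')(q-\psi(t'))$ lies in $\mathcal H$ and sends $t'$ to $q$.
This proves the first assertion.

If $f\in X^*$ and $\re f<1$ on $D$, Harnack's inequality gives
$\re f\le 2t/(1+t)$ on $U_t$. Hence $\bar U_t\subset\frac{2t}{1+t}\bar D\subset D$,
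and $K_D(0,\cdot)\le\rho(0,t)$ on $\bar U_t$ by continuity. Finally suppose that
$K_D(0,q)\le\rho(0,t)$. For each $t'>t$ we have $q=\psi(t')$ for some
$\psi\in\mathcal H$, and $\|q-\psi(t)\|=O(t'-t)$ by Cauchy's estimates. So
$q\in\bar U_t$. \qed

For $f\in X^*$ and $\psi\in\mathcal H$ define the {\em defect}
\[
d_{f,t}(\psi)=\sup_{U_t}\re f-\re f(\psi(t)).
\]
The next lemma moves a defect from $t$ to any other point $s$. The functional
$\Lambda$ in its proof plays the part of the dual map in the work of Lempert
\cite{Le} and Royden and Wong \cite{RW}, but no extremal disc is assumed to exist.

\begin{lemma}\label{transfer}
Given $s,t\in(0,1)$ and $0\ne f\in X^*$, there exist $0\neq g\in X^*$ and $c\geq1$
such that
\[
c^{-1}d_{f,t}(\psi)\le d_{g,s}(\psi)\le c\,d_{f,t}(\psi)\qquad(\psi\in\mathcal H).
\]
\end{lemma}

\pf Regard $A_0=\{\psi\in A(X):\psi(0)=0\}$ as a subspace of $C(\T,X)$. The set
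$\mathcal C=\{u\in C(\T,X):u(\T)\subset D\}$ is an open convex neighbourhood of
$0$, and $\mathcal H=A_0\cap\mathcal C$. Apply the Hahn-Banach theorem with the
Minkowski functional of $\mathcal C$. It extends $\psi\mapsto f(\psi(t))$ from
$A_0$ to a complex linear functional $\Lambda\in C(\T,X)^*$ with
$\sup_{\mathcal C}\re\Lambda=\sup_{U_t}\re f$.

For a continuous function $w>0$ on $\T$ and $\psi\in\mathcal H$, let
\[
\Delta_w(\psi)=\sup_{u\in\mathcal C}\re\Lambda\big(w(u-\psi)\big).
\]
Thus $\Delta_1=d_{f,t}$. If $w\le w'$ and $u\in\mathcal C$, then
$u'=\psi+(w/w')(u-\psi)$ lies in $\mathcal C$ and $w(u-\psi)=w'(u'-\psi)$. So
$\Delta_w\le\Delta_{w'}$, and in particular
\begin{equation}\label{compare}
(\min w)\,d_{f,t}\le\Delta_w\le(\max w)\,d_{f,t}.
\end{equation}

Now choose
\[
w(\zeta)=\frac{|\zeta-t|^2}{|\zeta-s|^2}
=\frac{(\zeta-t)(1-t\zeta)}{(\zeta-s)(1-s\zeta)}\quad(\zeta\in\T),
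\qquad g(x)=\Lambda(w\zeta x/s).
\]
For $\psi\in A_0$, the function $w\cdot(\psi-\zeta\psi(s)/s)$ belongs to $A_0$ and
vanishes at $t$, so $\Lambda$ annihilates it. Therefore
$\Lambda(w\psi)=g(\psi(s))$, and $\Delta_w(\psi)=M-\re g(\psi(s))$ for a constant
$M$. By (\ref{compare}), $\inf_{\mathcal H}\Delta_w=0$. Hence
$M=\sup_{U_s}\re g$ and $\Delta_w=d_{g,s}$. Since $d_{f,t}(0)>0$, we have
$g\ne0$. \qed

\begin{theorem}\label{rnp}
Let $D$ be a bounded convex domain in a Banach space with RNP, let $p\in D$ and
let $r>0$. Then $\{q\in D:K_D(p,q)\le r\}$ is the closed convex hull of those
points $q$ with $K_D(p,q)=r$ which are joined to $p$ by a complex geodesic.

In particular, every point of $D$ lies on a complex geodesic.
\end{theorem}

\pf Assume $p=0$ and put $t=\tanh r$. Fix $0\ne f_0\in X^*$ and $\eps_0>0$. By
Lemma~\ref{balls} and the Hahn-Banach theorem, it is enough to find a complex
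geodesic $\phi$ with $\phi(0)=0$ and
\begin{equation}\label{goal}
\re f_0(\phi(t))\ge\sup_{U_t}\re f_0-\eps_0.
\end{equation}

Let $t_0=t$, and let $t_1,t_2,\ldots$ list each of $1/2,1/3,\ldots$ infinitely
often. We construct $f_n\neq0$ and $\eps_n>0$ so that the sets
$\Sigma_n=\{\psi\in\mathcal H:d_{f_n,t_n}(\psi)<\eps_n\}$ satisfy
\begin{equation}\label{nested}
\Sigma_n\subset\Sigma_{n-1},\qquad
\operatorname{diam}\{\psi(t_n):\psi\in\Sigma_n\}<1/n\qquad(n\ge1).
\end{equation}
By Lemma~\ref{transfer}, $\Sigma_{n-1}$ contains a set $\{d_{g,t_n}<\eps\}$. The
slice of $\bar U_{t_n}$ determined by $g$ and $\eps$ contains a slice of diameter
less than $1/n$. Take $f_n$ and $\eps_n$ to be the functional and depth of that
smaller slice.

Apply Lemma~\ref{transfer} again, this time from $t_n$ back to $t$. It gives
$g_n\ne0$ with $d_{g_n,t}$ comparable to $d_{f_n,t_n}$. As the latter has infimum
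$0$, we can choose $\psi_n\in\Sigma_n$ with $d_{g_n,t}(\psi_n)<\|g_n\|/n$. Then
\begin{equation}\label{nearbdry}
\operatorname{dist}(\psi_n(t),X\setminus U_t)\le 1/n.
\end{equation}

By (\ref{nested}), $(\psi_n(1/k))_n$ is a Cauchy sequence for every $k\ge2$. The
maps $\psi_n$ are uniformly bounded. By the vector-valued Vitali theorem
\cite[Theorem 3.14.1]{HP} they converge in norm, locally uniformly on $\D$, to a
holomorphic map $\phi$. We have $\phi(0)=0$, so $\phi(\D)\subset D$ by (C). Since
$U_t$ is open, (\ref{nearbdry}) gives $\phi(t)\in\bar U_t\setminus U_t$. Thus
$K_D(0,\phi(t))=\rho(0,t)$, and $\phi$ is a complex geodesic by (A) and (B).
Finally (\ref{goal}) holds because every $\psi_n$ lies in $\Sigma_0$. \qed

The theorem applies, for instance, to every bounded convex domain in $\ell^1$ or in
the trace class, whether or not its closure is weak* closed.

\section{NON-EXISTENCE THEOREMS}\label{nonexist}

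We show first that the conclusion of Theorem~\ref{rnp} cannot be strengthened to
C-connectedness, and then that its hypothesis cannot be dropped.

\begin{theorem}\label{nonrefl}
Let $X$ be non-reflexive and $\eps>0$. There is a norm $N$ on $X$ with
$(1+\eps)^{-1}\|x\|\le N(x)\le(1+\eps)\|x\|$ whose open unit ball is not
C-connected.
\end{theorem}

\pf Choose $x_0\in X$ and $f_0\in X^*$ of norm one with $f_0(x_0)=1$. Choose a
unit vector $x_1\in\ker f_0$ and a closed complement $Y$ of $\C x_1$ in
$\ker f_0$. As $Y$ is not reflexive, James's theorem \cite{Ja} provides
$f\in Y^*$ of norm one which does not attain its norm. Let
\[
b(\zeta)=\zeta\,\frac{2\zeta-1}{2-\zeta},\qquad M=\max_{\bar\D}|b''|.
\]

Let $\beta>0$ be small and put $\tau=\beta^2\le1/2$. Write
$x=a_0x_0+\beta a_1x_1+\beta y$, with $y\in Y$, as $x=[a_0,a_1,y]$. For
$\zeta\in\bar\D$ define
\begin{align*}
P_\zeta(x)&=(1-\tau)a_0+\tau\zeta a_1,\\
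R_\zeta(x)&=P_\zeta(x)+\frac{\tau}{2M}
 \big(f(y)-b(\zeta)a_1-b'(\zeta)(a_0-\zeta a_1)\big),\\
Q(x)&=(1-\tau)|a_0|+\tau\|y\|,\\
N(x)&=\max\Big\{\frac{\|x\|}{1+3\beta},\ |a_0|,\ Q(x),\
 \max_{\zeta}|P_\zeta(x)|,\ \max_\zeta|R_\zeta(x)|\Big\}.
\end{align*}
We have $|a_0|\le\|x\|$ and $\tau(|a_1|+\|y\|)=O(\beta)\|x\|$. Hence
$N(x)=(1+O(\beta))\|x\|$ uniformly in $x$. Fix $\beta$ so small that the stated
inequalities hold and that $p=[0,1,0]$ and $q=[\frac12,1,0]$ lie in $B=\{N<1\}$.

Take $y_0\in Y$ with $f(y_0)=1$ and $1<\|y_0\|\le2$, and let
$\phi(\eta)=[\eta,1,b(\eta)y_0]$. For $\eta,\zeta\in\T$,
\[
|P_\zeta(\phi(\eta))|=\big(1-\tau(1-\tau)|\eta-\zeta|^2\big)^{1/2}
\le1-\tfrac\tau4|\eta-\zeta|^2,
\]
while Taylor's formula gives
$|(R_\zeta-P_\zeta)(\phi(\eta))|\le\frac\tau4|\eta-\zeta|^2$. Also
$\|\phi(\eta)\|\le1+3\beta$ and $Q(\phi(\eta))\le\|y_0\|$. By the maximum principle
and (C), $\phi/\|y_0\|$ maps $\D$ into $B$. It sends $0$ and $\frac12$ to
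$p/\|y_0\|$ and $q/\|y_0\|$. Letting $\|y_0\|\to1$ gives
$C_B(p,q)\le\rho(0,\frac12)$, and the coordinate $a_0$ shows that equality holds.

Suppose that $\psi=[a_0,a_1,y]$ is a normalized geodesic joining $p$ and $q$, so
that $\psi(0)=p$ and $\psi(\frac12)=q$. The functions $a_0(\zeta)$,
$P_\zeta(\psi(\zeta))$ and $R_\zeta(\psi(\zeta))$ are holomorphic self-maps of $\D$
fixing $0$ and $\frac12$. So all three are the identity. This gives, in turn,
\[
a_0(\zeta)=\zeta,\qquad a_1(\zeta)=1,\qquad f(y(\zeta))=b(\zeta).
\]
From $Q(\psi)<1$ we get $\limsup_{|\zeta|\to1}\|y(\zeta)\|\le1$. Since $y$ vanishes
at both zeros of the Blaschke product $b$, the quotient $y/b$ is holomorphic and
has norm at most one. But $f(y/b)=1$, contrary to the choice of $f$. \qed

Together with the result of \cite{DTV} for reflexive spaces, this gives the
following.

\begin{corollary}
For a Banach space $X$ the following are equivalent:
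\begin{description}
\item{(a)} $X$ is reflexive;
\item{(b)} every bounded convex domain in $X$ is C-connected;
\item{(c)} the open unit ball of every equivalent norm on $X$ is C-connected.
\end{description}
\end{corollary}

Taking $X=\ell^1$ in Theorem~\ref{nonrefl}, we obtain for each $\lambda>1$ a space
which has RNP and is $\lambda$-complemented in its bidual, but whose ball is not
C-connected.

The next construction adapts Read's renorming of $c_0$ \cite{Re}, which was
extended to separable spaces containing $c_0$ in \cite{KLMW}. Those papers concern
proximinality and norm attaining functionals. For the quasihyperbolic metric, a
convex domain without geodesics was found by Rasila and Talponen \cite{RT}.

Let $X$ be separable and contain $c_0$. By Sobczyk's theorem
\cite[Theorem 2.f.5]{LT} we may renorm so that $X=c_0\oplus_\infty Y$. Let
$e_j,e_j^*$ be the unit vectors and coordinate functionals of $c_0$. Let
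$W\subset X^*$ be the linear span of the $e_j^*$ and of a countable subset of
$Y^*$ separating the points of $Y$. Choose a sequence $(w_n)$ in the closed unit
ball of $W$ having every point of that ball as a norm cluster point. By inserting
zeros we arrange that $w_n(e_j)=0$ for $j>n$.

Let $A_n$ be the set of odd positive multiples of $2^{n-1}$, and put
\[
v_n=w_n+\sum_{j\in A_n}2^{-j}e_j^*\qquad(n\ge1).
\]
Then $\|v_n-w_n\|\le2^{1-n}$. For $j\in A_n$ with $j>n$ we have
\begin{equation}\label{private}
v_n(e_j)=2^{-j},\qquad\sum_{k\ne n}4^{-k}|v_k(e_j)|\le2\cdot4^{-j}.
\end{equation}
Given a convex $C^2$ function $\gamma\colon\C\to[0,\infty)$ with $\gamma(0)\le1$,
let
\[
G(x)=\sum_{n\geq1}4^{-n}\gamma(v_n(x)),\qquad\Phi(x)=\|x\|^6+G(x),\qquad
D_\gamma=\{\Phi<1\}.
\]
The function $\Phi$ is convex and Lipschitz on bounded sets, and $\Phi(0)\le1/3$.
So $D_\gamma$ is a convex domain with $0\in D_\gamma\subset B_X$. Below,
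$\partial=\partial/\partial z$, and bounded scalar holomorphic functions are
identified with their boundary values.

\begin{lemma}\label{multiplier}
If $\phi$ is a complex geodesic in $D_\gamma$, there is a probability density
$\sigma\in L^1(\T)$ such that
\[
\int_\T(\partial\gamma)(v\circ\phi)\,\zeta^l\sigma\,dm=0
\qquad(l\ge2,\ v\in W,\ \|v\|\le1).
\]
\end{lemma}

\pf Let $\mathcal J$ be the set of $\psi\in A(X)$ with $\psi(0)=\phi(0)$ and
$\psi'(0)=\phi'(0)$. No $\psi\in\mathcal J$ maps $\T$ into $D_\gamma$. Otherwise
$\psi+\eps\zeta\phi'(0)$ would do so for small $\eps>0$, contradicting (A) and (B).
Thus the convex set of real continuous functions on $\T$ which majorise some
$\Phi\circ\psi$, $\psi\in\mathcal J$, misses the open convex set $\{u:u<1\}$.
Separating these sets gives a probability measure $\pi$ with
\begin{equation}\label{minimax}
\int_\T\Phi(\psi)\,d\pi\ge1\qquad(\psi\in\mathcal J).
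\end{equation}
If $\psi$ is merely bounded and holomorphic, with the same value and derivative at
$0$ as $\phi$, then $\psi^r(\zeta)=\psi(r\zeta)+(1-r)\zeta\phi'(0)$ lies in
$\mathcal J$ for $0<r<1$. Hence
\begin{equation}\label{minimax2}
\liminf_{r\to1}\int_\T\Phi(\psi(r\zeta))\,d\pi(\zeta)\ge1.
\end{equation}

We claim that $\pi$ is absolutely continuous. Let $E\subset\T$ be compact with
$m(E)=0$. By a theorem of Fatou \cite[Chapter 6]{Ho} there is $g\in A(\C)$ with
$g=1$ on $E$ and $|g|<1$ on $\bar\D\setminus E$. The map $(1-g^k)\phi^r$ differs
from a member of $\mathcal J$ by an affine map which tends to $0$ as $k\to\infty$.
So (\ref{minimax}) and dominated convergence give
\[
1\le\int_{\T\setminus E}\Phi(\phi^r)\,d\pi+\tfrac13\pi(E).
\]
Letting $r\to1$ yields $1\le1-\frac23\pi(E)$. Hence $\pi(E)=0$, and
$d\pi=\sigma\,dm$ for some density $\sigma$.

Since $\phi$ is an isometry, $C_{D_\gamma}(0,\phi(\zeta))\to\infty$ as
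$|\zeta|\to1$. So there is $c>0$ with $\|\phi(\zeta)\|\ge2c$ for $|\zeta|$ near
$1$. The functions $\phi_j=e_j^*\circ\phi$ are uniformly bounded and tend to $0$
pointwise on $\D$. Their Taylor coefficients therefore tend to $0$, and
$\phi_j\to0$ weak* in $L^\infty(\T)$.

Fix $n\geq1$, $l\ge2$ and $\lambda\in\C$ with $|\lambda|\le c$. For $j\in A_n$ put
\[
g_j(\zeta)=\lambda\zeta^l+\phi_j(0)+\phi_j'(0)\zeta-\phi_j(\zeta),\qquad
\psi=\phi+g_je_j.
\]
For large $j$, the $j$th coordinate of $\psi$ has modulus at most $2c$. Near $\T$
we then have $\|\psi\|\le\|\phi\|$, and so $\Phi(\psi)\le1+G(\psi)-G(\phi)$. By
(\ref{private}) and Taylor's formula,
\[
G(\psi)-G(\phi)=4^{-n}2^{1-j}\re\big((\partial\gamma)(v_n\circ\phi)\,g_j\big)
+O(4^{-j})
\]
uniformly on $\D$. Now (\ref{minimax2}) and dominated convergence give
\[
\re\int_\T(\partial\gamma)(v_n\circ\phi)\,g_j\sigma\,dm\ge-O(2^{-j}).
\]
As $j\to\infty$ in $A_n$, $g_j\to\lambda\zeta^l$ weak*. The argument of $\lambda$
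is arbitrary, so the required identity holds with $v_n$ in place of $v$. Every $v$
in the unit ball of $W$ is a norm cluster point of $(v_n)$, and the lemma
follows. \qed

\begin{theorem}\label{none}
Let $X$ be a separable Banach space containing an isomorphic copy of $c_0$.
\begin{description}
\item{(i)} There is a bounded convex domain in $X$ which has no complex geodesic.
\item{(ii)} There is an equivalent norm on $X$ for which two distinct points of
the open unit ball are joined by a complex geodesic only if they are linearly
dependent.
\end{description}
\end{theorem}

\pf Let $\mathcal T$ be the three-dimensional span of $\bar\zeta,1,\zeta$. A real
function in $L^1(\T)$ which annihilates $\zeta^l$ for all $l\ge2$ belongs to
$\mathcal T$. Suppose that $\phi$ is a complex geodesic in $D_\gamma$, and take
$\sigma$ from Lemma~\ref{multiplier}.

(i) Let $\gamma(z)=e^{\re z}$, so that $\partial\gamma=\gamma/2$. Fix $v\in W$ with
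$\|v\|\le1$ and put $u=\re(v\circ\phi)$. Then $\sigma e^{su}\in\mathcal T$ for
$-1\le s\le1$. Differentiating at $s=0$ gives $\sigma u^k\in\mathcal T$ for all
$k\ge0$. In particular $\sigma\ne0$ almost everywhere, and $u=(\sigma u)/\sigma$
agrees almost everywhere with a rational function. The functions $1,u,u^2,u^3$ are
linearly dependent, so this rational function is constant. Hence $v\circ\phi$ is
constant. As $W$ separates points, $\phi$ is constant, which is absurd.

(ii) Let $\gamma(z)=|z|^6$. Then $D_\gamma$ is the ball of the equivalent norm
$\Phi^{1/6}$. For $v\in W$ and $u=v\circ\phi$, the function $\sigma|u|^4\bar u$
annihilates $\zeta^2H^\infty$, since polynomials are weak* dense in $H^\infty$.
Hence $\sigma|u|^6\in\mathcal T$.

Let $u_1\not\equiv0$ and $u_2$ be two functions of this form. Then
$\sigma|u_1+\lambda u_2|^6\in\mathcal T$ for all $\lambda\in\C$. Expanding in
$\lambda$ and $\bar\lambda$, we get
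\[
\sigma\,\bar u_1^3\,u_1^{3-k}u_2^k\in\mathcal T\qquad(k=0,1,2,3).
\]
So a nonzero homogeneous cubic in $(u_1,u_2)$ vanishes on a subset of $\T$ of
positive measure, and hence on $\D$. One of its linear factors must vanish
identically, so $u_2$ is a multiple of $u_1$. As $W$ separates points, $\phi(\D)$
lies in a one-dimensional subspace. \qed

\begin{corollary}
Let $X$ have an unconditional basis. Every bounded convex domain in $X$ has a
complex geodesic if and only if $X$ has RNP.
\end{corollary}

\pf If $X$ does not contain $c_0$, the basis is boundedly complete
\cite[Theorem 1.c.10]{LT}. Then $X$ is isomorphic to a separable dual and has RNP.
Now apply Theorems~\ref{rnp} and \ref{none}. \qed

We do not know whether this equivalence holds for all separable spaces. Neither
theorem applies to $L^1[0,1]$.

\section{UNIQUENESS AND RADIAL LIMITS}\label{uniq}

A space $X$ has the {\em analytic Radon-Nikodym property} (aRNP) if every bounded
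holomorphic map $\D\to X$ has radial limits in norm almost everywhere. In such a
space, two points of a bounded strictly convex domain are joined by at most one
normalized geodesic \cite[Theorem 3.2]{DT}. This extends Lempert's
finite-dimensional result \cite{Le}. For the converse we need a map whose failure
to have radial limits is as regular as possible.

\begin{lemma}\label{badmap}
If $Y$ fails aRNP, there are a separable closed subspace $Z\subset Y$, an
isometric embedding $Z\subset\ell^\infty$ and a bounded holomorphic map
$F\colon\D\to Z$ with the following properties. Each coordinate of $F$ extends
continuously to $\bar\D$, and the coordinatewise boundary value
$F^*(\eta)\in\ell^\infty$ lies outside $Z$ for almost every $\eta\in\T$.
\end{lemma}

\pf Let $F_0\colon\D\to Y$ witness the failure of aRNP. Embed the closed span $Z$
of its range isometrically in $\ell^\infty$, and let $F_0^*$ be the coordinatewise
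nontangential limit. The function $\operatorname{dist}(F_0^*,Z)$ is measurable
because $Z$ is separable. If it vanished almost everywhere, $F_0^*$ would be
Bochner integrable by Pettis's theorem. Its Poisson integral $F_0$ would then have
radial limits in norm almost everywhere. So $F_0^*\notin Z$ on a set of positive
measure.

We use Privalov's construction (see \cite[Chapter III]{Ko}). Let $\Gamma(\eta)$ be
the interior of the convex hull of $\{\eta\}\cup\frac12\D$. By Egorov's theorem
there is a compact set $E$ of positive measure on which $F_0^*\notin Z$, such that
each coordinate of $F_0$ converges in $\Gamma(\eta)$ uniformly for $\eta\in E$. The
domain $\Omega=\bigcup_{\eta\in E}\Gamma(\eta)$ is bounded by a rectifiable Jordan
curve meeting $\T$ in $E$, and each coordinate of $F_0$ extends continuously to
$\bar\Omega$.

Let $\chi\colon\bar\D\to\bar\Omega$ be the extended Riemann map and put
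$F_1=F_0\circ\chi$. The coordinates of $F_1$ lie in $A(\C)$, and $F_1^*\notin Z$ on
$E_1=\chi^{-1}(E)$. This set has positive measure by the theorem of F.~and M.~Riesz
on conformal maps.

Enumerate the roots of unity as $\xi_0,\xi_1,\ldots$. By the Lebesgue density
theorem, $\bigcup_k\bar\xi_kE_1$ has full measure. For $0<s<1$ put
$F^{(s)}(\zeta)=\sum_ks^kF_1(\xi_k\zeta)$. For almost every $\eta$, the class of
$(F^{(s)})^*(\eta)$ in $\ell^\infty/Z$ is a nonzero power series in $s$, so it
vanishes for only countably many $s$. By Fubini's theorem, $F=F^{(s)}$ has the
required properties for almost every $s$. \qed

\begin{theorem}\label{arnp}
Let $X$ admit an equivalent strictly convex norm (for example, let $X$ be
separable). The following are equivalent:
\begin{description}
\item{(a)} $X$ has aRNP;
\item{(b)} for every equivalent strictly convex norm, two points of the open unit
ball are joined by at most one normalized complex geodesic.
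\end{description}
\end{theorem}

\pf The implication (a)$\Rightarrow$(b) is \cite[Theorem 3.2]{DT}. Suppose that (a)
fails. Write $X=\C^2\oplus Y$, with elements $(a_0,a_1,y)$. Then $Y$ fails aRNP.
Take $Z$ and $F$ from Lemma~\ref{badmap}, and let
$E=\{\eta\in\T:F^*(\eta)\in Z\}$, a null set.

Choose open sets $O_k\supset E$ with $m(O_k)\le2^{-k}$. Let $g_0$ be the outer
function with boundary modulus $\exp(-\sum_k1_{O_k})$, and put
$g(\zeta)=\zeta(\zeta-\frac12)g_0(\zeta)$. Then $g$ is bounded, $g\not\equiv0$, and
$g(\zeta)\to0$ whenever $\zeta$ tends to a point of $E$. Define
\[
\phi_i(\zeta)=(\zeta,\,1,\,i\,g(\zeta)F(\zeta))\quad(i=0,1),\qquad
\nu(a_0,a_1,y)=\Big(\frac{|a_0|^2+|a_1|^2}2\Big)^{1/2},
\]
where $i$ is an index. Let $V$ be a ball about $0$ on which $\nu\le1/2$. Let $B$ be
the closed convex hull of $S=V\cup\T\phi_0(\D)\cup\T\phi_1(\D)$. It is the closed
unit ball of an equivalent norm $\|\cdot\|_B\ge\nu$.

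{\em Claim: if $x=(a_0,a_1,y)\in B$ and $\nu(x)=1$, then $y=0$.}

Write $x$ as the limit of the barycentres of finitely supported probability
measures $\mu_n$ on $S$. The seminorm $\nu$ comes from a semi-inner product and
$\nu\le1$ on $S$. Therefore $\int\nu(z-x)^2\,d\mu_n(z)\to0$. It follows that
$\mu_n(V)\to0$ and $|a_0|=|a_1|=1$. Put $\eta=a_0/a_1$. After discarding mass which
tends to $0$, we may suppose that $\mu_n$ is carried by points
$\theta\phi_i(\zeta)$ with $\theta\in\T$ and $|\zeta-\eta|\le\eps_n\to0$. Then
\[
y=\lim_n\int i\,\theta\,g(\zeta)F(\zeta)\,d\mu_n\in Z.
\]
If $\eta\in E$, this limit is $0$ by the choice of $g$. Otherwise, pass to a
subsequence along which $\int i\,\theta g(\zeta)\,d\mu_n\to c$. The coordinates of
$F$ are continuous at $\eta$, so $y=cF^*(\eta)$. As $F^*(\eta)\notin Z$, we get
$c=0$. This proves the claim.

Let $|\cdot|\le\frac12\|\cdot\|_B$ be an equivalent strictly convex norm, and put
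\[
N(x)=\sum_{n=1}^\infty2^{-n}\max\Big\{\nu(x),\
\big(1-\tfrac1n\big)\|x\|_B+\tfrac1n|x|\Big\}.
\]
This is an equivalent norm with $\nu\le N\le\|\cdot\|_B$. Suppose that $N=1$ on a
nondegenerate open segment $I$. Each summand, being convex, is then affine on $I$.
If $\nu(x)<\|x\|_B$ for some $x\in I$, then for large $n$ the second term in the
maximum prevails near $x$. So $|\cdot|$ is affine on a subsegment. By strict
convexity this subsegment lies on a ray from $0$, which is impossible as $N$ is
constant on it. Hence $\nu=\|\cdot\|_B=1$ on $I$. By the claim, $I$ lies in a
Euclidean sphere of $\C^2$, which is absurd. Thus $N$ is strictly convex.

At $x=\phi_i(\zeta)$ each of the maxima is at most $1$, and the first is less than
$1$. So $\phi_0$ and $\phi_1$ map $\D$ into $\{N<1\}$. On that ball
\[
|a_0|^2<2-|a_1|^2\le(2-|a_1|)^2,
\]
so $a_0/(2-a_1)$ maps it holomorphically into $\D$. This function is a left inverse
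of both $\phi_0$ and $\phi_1$, which are therefore complex geodesics. They are
distinct and agree at $0$ and $\frac12$, so (b) fails. \qed

\section{CONTINUITY AT THE BOUNDARY}\label{cont}

A complex geodesic is called {\em continuous} if it belongs to $A(X)$. The modulus
of complex convexity of $B_X$ is
\[
\delta_X(\eps)=\sup\{\|w\|:z+\D w\subset B_X\text{ for some $z$ with }
\|z\|\ge1-\eps\}.
\]
The following results are known.
\begin{description}
\item{(a)} If $\delta_X(\eps)=O(\eps^s)$ for some $s>0$, all geodesics in $B_X$ are
continuous \cite[Theorem 4.4]{DT}.
\item{(b)} If all geodesics in $B_X$ are continuous, then every unit vector is a
complex extreme point (Gentili \cite{Ge}). The converse is left open in
\cite[Remark 4.6]{DT}.
\item{(c)} In $\C^n$, Bharali \cite{Bh} went beyond power rates by means of a
Hardy-Littlewood lemma with an integral condition. After work of Zimmer \cite{Zi}
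and Maitra \cite{Ma}, continuity was proved for all bounded strictly convex
domains by Nikolov and Sarkar \cite{NS}. Nikolov \cite{Ni} extended this to
bounded convex domains whose boundary meets each complex line disjoint from the
domain in at most one point.
\end{description}
For a unit ball, the hypothesis of \cite{Ni} amounts to real strict convexity. We
show that under complex convexity alone a rate is needed, and we determine it.

Throughout this section $\omega$ is a continuous, strictly increasing function on
$[0,1]$ such that $\omega(0)=0$ and $\kappa(t)=\omega(t^2)$ is concave.

\begin{lemma}\label{potential}
If $\int_0^1\omega(t)\,dt/t=\infty$, there is a finite positive absolutely
continuous measure $\mu$ on $\T$ such that $\mu(I)\le\kappa(|I|)$ for all arcs of
length $|I|\le1$, and
\[
H(\zeta)=-\int_\T\log(1-\bar\xi\zeta)\,d\mu(\xi)
\]
is bounded on $\D$ but has no continuous extension to $\bar\D$.
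\end{lemma}

\pf For $b>0$, let $\mu_b$ have density $\min(\kappa'(t),b)$ with respect to $dt$
on the arc $\{e^{it}:0<t<1\}$. Let $H_b\in A(\C)$ be the corresponding function.
Since $\kappa'$ is nonincreasing, $\mu_b(I)\le\kappa(|I|)$. We have
\[
\int_0^1\kappa'(t)\log(1/t)\,dt=\int_0^1\kappa(t)\,dt/t=\infty,
\]
so $M_b=\|H_b\|_\infty\ge\re H_b(1)\to\infty$ as $b\to\infty$. On the other hand,
$\kappa'$ is integrable and is bounded on each interval $[t_0,1]$ with $t_0>0$. So
the $H_b$ are uniformly bounded outside any neighbourhood of $1$.

Choose points $\xi_k\in\T$ with pairwise disjoint neighbourhoods $V_k$ which miss
the real axis and shrink to the point $1$. Choose $b_k$ so large that
$M_{b_k}\ge2^k$ and that $G_k(\zeta)=H_{b_k}(\bar\xi_k\zeta)/M_{b_k}$ satisfies
$|G_k|\le4^{-k}$ outside $V_k$. Then $H=\sum_{k\ge1}G_k$ comes from a measure of
the required kind. We have $|H|\le4/3$ on $\D$ and $|H|\le1/3$ on $[0,1)$, while
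$\sup_{V_k\cap\D}|H|\ge2/3$ for every $k$. So $H$ has no limit at $1$. \qed

The sufficiency part of the next theorem is the argument of \cite{DT} with an
integral condition, as in \cite{Bh}. The new assertion is necessity. Its proof was
suggested by Zaj\k{a}c's description of geodesics in tube domains \cite{Za}.

\begin{theorem}\label{dini}
The following are equivalent:
\begin{description}
\item{(a)} $\int_0^1\omega(t)\,dt/t<\infty$;
\item{(b)} whenever $\delta_X(\eps)=O(\omega(\eps))$, all complex geodesics in
$B_X$ are continuous;
\item{(c)} statement (b) holds for two-dimensional spaces $X$.
\end{description}
\end{theorem}

\pf Assume (a), and let $\phi$ be a geodesic in $B_X$. By Proposition 4.3 and the
proof of Theorem 4.4 in \cite{DT}, there is a constant $A$ such that
\[
\|\phi'(\zeta)\|\le\frac{2\delta_X(A(1-|\zeta|))}{1-|\zeta|^2}
\]
for $|\zeta|$ near $1$. Integrating along radii shows that the maps $\phi(r\zeta)$
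converge uniformly on $\bar\D$ as $r\to1$. This proves (b), and (b) implies (c).

Suppose that (a) fails. Take $\mu$ and $H$ from Lemma~\ref{potential}, scaled down
so that $\mu(\T)\le a$ and $|H|\le a$, where $a=1/100$. Define $L$ by $L(0)=0$ and
$\zeta L'(\zeta)=H(\zeta)$. By the Schwarz lemma $|L'|\le a$, so $L\in A(\C)$. Put
$\ell(\theta)=\re L(e^{i\theta})$.

As $r\to1$, $-\im\log(1-re^{ix})$ tends boundedly to $(\pi-x)/2$ for $0<x<2\pi$. It
follows that $\ell$ is of class $C^1$, that
$\ell'(\theta)=-\lim_{r\to1}\im H(re^{i\theta})$, and that
\[
\ell'(\theta+s)-\ell'(\theta)=\tfrac12\mu(\T)s-\pi\mu(\{e^{it}:\theta<t<\theta+s\})
\qquad(0<s<2\pi).
\]
Since $\kappa(s)\ge\kappa(1)s$ on $[0,1]$, we obtain
\begin{align}
\ell(\theta+s)-\ell(\theta)&\le s\ell'(\theta)+as^2/4&&(s\in\mathbb R),\label{semi}\\
|\ell'(\theta+s)-\ell'(\theta)|&\le C\kappa(|s|)&&(|s|\le1).\label{modulus}
\end{align}
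Here and below $C$ denotes various constants. Let $X$ be $\C^2$ with the norm
\[
\|z\|=\max_{\zeta\in\bar\D}|h_\zeta(z)|,\qquad
h_\zeta(z)=e^{L(\zeta)}(z_0+\zeta z_1).
\]

We first estimate $\delta_X$. Suppose that $z+\D w\subset B_X$ and
$\|z\|\ge1-\eps$. Then $|h_\zeta(z)|+|h_\zeta(w)|\le1$ for all $\zeta$. By
(\ref{modulus}), the derivative of $q(\theta)=|h_{e^{i\theta}}(z)|^2$ has modulus
of continuity at most $C\kappa$, with $C$ independent of $z$. Let $q$ attain its
maximum at $\theta_0$, and put $s=\sqrt\eps$. Since $q'(\theta_0)=0$, for
$\theta=\theta_0$ and $\theta=\theta_0+s$ we have
\[
|h_{e^{i\theta}}(w)|\le1-q(\theta)\le2\eps+Cs\kappa(s).
\]
Thus $|w_0+e^{i\theta}w_1|\le Cs\kappa(s)$ at both points. Subtracting gives
$|w_1|\le C\kappa(s)$, and then $|w_0|\le C\kappa(s)$. So
$\delta_X(\eps)\le C\omega(\eps)$.

Now put $\sigma=\frac12-H$ and
\[
\phi(\eta)=e^{-L(\eta)}\big(\eta(1-\sigma(\eta)),\ \sigma(\eta)\big).
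\]
This map is bounded and holomorphic, and it has no continuous extension to
$\bar\D$. It remains to show that it is a complex geodesic in $B_X$.

Let $\eta=e^{i\theta}$ be a point where $H$ has a radial limit, and let
$\zeta=e^{i(\theta+s)}$ with $|s|\le\pi$. At $\eta$ we have
$\im\sigma=\ell'(\theta)$ and $\re\sigma-|\sigma|^2=\frac14-|H|^2$. Also
\[
|h_\zeta(\phi(\eta))|=e^{\ell(\theta+s)-\ell(\theta)}\,|1+(e^{is}-1)\sigma|.
\]
Using $\log x\le(x^2-1)/2$ and (\ref{semi}), we find
\begin{align*}
\log|h_\zeta(\phi(\eta))|
&\le(s-\sin s)\ell'(\theta)+\tfrac14as^2-(1-\cos s)\big(\tfrac14-|H(\eta)|^2\big)\\
&\le s^2\Big(a+\tfrac14a-\tfrac15\big(\tfrac14-a^2\big)\Big)\le0,
\end{align*}
because $|s-\sin s|\le s^2$ and $1-\cos s\ge s^2/5$ for $|s|\le\pi$. By the maximum
principle in each variable, $\|\phi\|\le1$ on $\D$. The point $\phi(0)=(0,\frac12)$
has norm at most $e^a/2<1$, so $\phi(\D)\subset B_X$ by (C).

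Finally let $\psi\colon\D\to B_X$ be holomorphic with $\psi(0)=\phi(0)$ and
$\psi'(0)=\lambda\phi'(0)$, where $\lambda>0$. Then
$\zeta\mapsto h_\zeta(\psi(\zeta))$ is a self-map of $\D$ which fixes $0$ and has
derivative $(\lambda+1)/2$ there. Hence $\lambda\le1$. By (A) and (B), $\phi$ is a
complex geodesic. Thus (c) fails. \qed

\begin{example}
For $\alpha>0$, the function $\omega(t)=(2\alpha+2+\log(1/t))^{-\alpha}$ satisfies
our standing assumptions. So the bound
$\delta_X(\eps)=O((\log(1/\eps))^{-\alpha})$ forces continuity of complex geodesics
if and only if $\alpha>1$.

Taking $\alpha=1$ gives a complex uniformly convex norm on $\C^2$ whose ball has a
discontinuous complex geodesic. All its unit vectors are complex extreme points,
so the converse of Gentili's result is false.
\end{example}

\end{document}
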